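\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[inline]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}

\newcommand{\fX}{\mathfrak{X}}
\newcommand{\GP}{\mathcal{GP}}
\newcommand{\DP}{\mathcal{DP}}
\newcommand{\XGP}{\mathfrak{X}\text{-}\mathcal{GP}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\res}{{\restriction}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\acc}{acc}
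\DeclareMathOperator{\pr}{pr}

\begin{document}
\title{Gorenstein projective precovers without large cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that G\"odel's axiom $V=L$ implies that, over every ring, the \textbf{Gorenstein projective} modules and the \textbf{Ding projective} modules form special precovering classes. So ZFC, if consistent, cannot refute the existence of Gorenstein projective precovers over all rings. This was previously known only relative to a proper class of strongly compact cardinals (supercompact cardinals, in the Ding case). The proof uses Jensen's square principle and a weak form of the Generalized Continuum Hypothesis, and it does not pass through deconstructibility. Its main step shows that, for a large enough singular cardinal $\nu$ of countable cofinality, a module of size less than $\nu^{+\omega}$ is right Ext-orthogonal to all Gorenstein projective modules as soon as it is right Ext-orthogonal to those of size at most $\nu$.
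\end{abstract}

\maketitle

\section{Introduction}\label{sec_Intro}

Let $R$ be an associative unital ring and $\fX$ a class of left $R$-modules. A complex $P$ of projective modules is \textbf{$\fX$-totally acyclic} if $P$ is exact and $\Hom_R(P,X)$ is exact for all $X\in\fX$. The cycle modules of such complexes form the class $\XGP$ of \textbf{$\fX$-Gorenstein projective} modules. Taking $\fX$ to be the projective modules gives the class $\GP$ of Gorenstein projectives. Taking $\fX$ to be the flat modules gives the class $\DP$ of Ding projectives.

To resolve modules by Gorenstein projectives and obtain well-defined derived functors, one needs every module $N$ to have a \emph{$\GP$-precover}: a map $G\to N$ with $G\in\GP$ through which every other such map factors. The precover is \emph{special} if it is onto and its kernel lies in $\GP^\perp=\{Y:\Ext^1_R(G',Y)=0\text{ for all }G'\in\GP\}$. Whether precovers exist over every ring is one of the basic problems of Gorenstein homological algebra. They exist for modules of finite Gorenstein projective dimension (Holm~\cite{Holm}), over commutative noetherian rings with a dualizing complex (J\o rgensen~\cite{Jor}), and over commutative noetherian rings of finite Krull dimension (Murfet--Salarian~\cite{MS}).

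By \v{S}aroch--\v{S}\v{t}ov\'{\i}\v{c}ek~\cite{SS}, they also exist whenever $\GP$ coincides with the class of projectively coresolved Gorenstein flat modules. That equality was recently proved for algebras finite over commutative noetherian rings (Hua--Li--Zhang~\cite{HLZ}) and for noetherian PI rings (Zhang--Dai~\cite{ZD}). However, C.~Zhang~\cite{Zhang} showed that it fails in general.

For arbitrary rings, the known positive results assume very large cardinals. \v{S}aroch obtained special $\GP$-precovers from a proper class of strongly compact cardinals (see \cite{CIS}). Cox~\cite{Cox} treated $\DP$ using a proper class of supercompact cardinals, and all the classes $\XGP$ using Vop\v{e}nka's Principle. He asked whether the conclusions of these theorems have large cardinal strength. For his Maximum Deconstructibility principle the answer is yes \cite{CPT,Cox2}. We show that for the application which motivated those theorems, the existence of $\GP$- and $\DP$-precovers, the answer is no.

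\begin{theorem}\label{thm_L}
If $V=L$, then over every ring, every module has a special $\GP$-precover and a special $\DP$-precover. Hence this conclusion is consistent with ZFC, provided only that ZFC is consistent.
\end{theorem}

Little of the structure of $L$ is needed. For an uncountable cardinal $\nu$ of cofinality $\omega$, consider the statement
\begin{equation*}
(*)_\nu\qquad\quad\text{for every }k<\omega,\quad \square_{\nu^{+k}}\text{ holds and }2^{\nu^{+k}}<\nu^{+\omega}.
\end{equation*}
Here $\nu^{+k}$ is the $k$-th successor of $\nu$, and Jensen's principle $\square$ is recalled in Section~\ref{sec_Square}. If $V=L$, then $(*)_\nu$ holds for all such $\nu$ \cite{Jensen}. Most of the paper is devoted to the following theorem.

\begin{theorem}[small tests suffice]\label{thm_Test}
Let $\nu$ be an uncountable cardinal of cofinality $\omega$ such that $(*)_\nu$ holds, and let $R$ be a ring with $|R|<\nu$. Let $\fX$ be a class of $R$-modules closed under isomorphisms and direct sums. Assume that every subset of size $\le\nu$ of a member of $\fX$ is contained in a submodule of size $\le\nu$ that belongs to $\fX$.

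Let $Y$ be a complex of $R$-modules of size less than $\nu^{+\omega}$. If all chain maps into $Y$ from $\fX$-totally acyclic complexes of size $\le\nu$ are null-homotopic, then so are all chain maps into $Y$ from arbitrary $\fX$-totally acyclic complexes.
\end{theorem}

Call $\fX$ a \textbf{L\"owenheim--Skolem class} if it is closed under isomorphisms and there is a cardinal $\theta$ such that every subset $A$ of a member of $\fX$ lies in a submodule of size $\le|A|+\theta$ belonging to $\fX$. The projective modules form such a class, by Kaplansky's Theorem. So do the flat modules, since they are closed under pure submodules. Theorem~\ref{thm_L} is therefore a special case of part \ref{item_Complete} below.

\begin{theorem}\label{thm_Main}
Assume that $(*)_\nu$ holds for a proper class of cardinals $\nu$ of cofinality $\omega$. Let $R$ be any ring, and let $\fX$ be a L\"owenheim--Skolem class of $R$-modules closed under direct sums.
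\begin{enumerate}[label=(\Alph*)]
\item\label{item_Adjoint} The inclusion of the $\fX$-totally acyclic complexes into the homotopy category of complexes of projective modules has a right adjoint.
\item\label{item_Complete} If $\fX$ contains the projective modules, then every module has a special $\XGP$-precover. Equivalently, the cotorsion pair $(\XGP,\XGP^\perp)$ is complete.
\item\label{item_Model} If $\fX$ contains the projective modules, then the category of $R$-modules has an abelian model structure whose cofibrant objects are $\XGP$, whose trivial objects are $\XGP^\perp$, and in which all objects are fibrant.
\end{enumerate}
\end{theorem}

For $\fX$ the class of projectives, the adjoint in part \ref{item_Adjoint} is the one from which J\o rgensen~\cite{Jor} constructs Tate cohomology for arbitrary modules.

Here is how the proof differs from earlier ones.
\begin{enumerate}[label=(\roman*)]
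\item The arguments in \cite{CIS} and \cite{Cox} show that $\XGP$ is \emph{deconstructible}: each of its members is filtered by members of bounded size. The large cardinals serve to reflect total acyclicity from a large complex to small subcomplexes. Earlier uses of $V=L$ to prove completeness of cotorsion pairs also go through deconstructibility. They need further algebraic assumptions, such as a hereditary ring (Eklof--Trlifaj~\cite{ETcovers}), or finite injective dimension or closure under pure submodules (\v{S}aroch--Trlifaj~\cite{ST}).
\item We never take a large totally acyclic complex apart, and we make no claim that $\XGP$ is deconstructible. We work instead with the target $Y$ of Theorem~\ref{thm_Test}, and rebuild it from members of $\fX$ by products, cones and countable homotopy limits. The maps needed for this come from square sequences. Given unrelated cocycles on the small subcomplexes of a complex, a large cardinal would let us form their ultralimit. A square sequence lets us assemble them into a single cocycle of higher degree, with more complicated coefficients, and this turns out to be enough.
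\end{enumerate}

Several ingredients have precedents. Pressing down on supports in a large direct sum, in place of a diamond principle, goes back to Eklof--Fuchs~\cite{EF} and is used extensively in \cite{SS}. The cocycle $\varphi_\rho$ of Section~\ref{sec_Patterns} is familiar from the theory of derived limits (cf.\ Mitchell~\cite{Mitchell}). Carrying the construction of a cocycle through limit stages along a square sequence is a known technique; see Bergfalk--Lambie-Hanson~\cite{BLH} and Casarosa--Lambie-Hanson~\cite{CLH}. Zhang--Dai~\cite[Section 2]{ZD} use cochains with finitely supported coefficients, in ZFC and below $\aleph_\omega$, for a purpose similar to that of our Section~\ref{sec_Square}. The formalism of ghosts is as in Christensen~\cite{Chr}.

Section~\ref{sec_Prelim} collects the homological preliminaries, and Section~\ref{sec_Patterns} introduces the coefficients. Section~\ref{sec_Square} contains the only use of square. Section~\ref{sec_Ghosts} exploits the countable cofinality of $\nu$. Sections~\ref{sec_ProofTest} and \ref{sec_ProofMain} prove Theorems~\ref{thm_Test} and \ref{thm_Main}, and Section~\ref{sec_Questions} lists some questions.

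\section{Preliminaries on complexes}\label{sec_Prelim}

Throughout Sections~\ref{sec_Prelim}--\ref{sec_ProofTest}, we fix $\nu$, $R$ and $\fX$ as in Theorem~\ref{thm_Test}.

Complexes are cochain complexes, and a module is regarded as a complex concentrated in degree $0$. The size $|Y|$ of a complex is the cardinality of the disjoint union of its terms. We write $\Hom(P,Y)$ for the total Hom complex over $R$, with differential $\partial$. We write $\simeq$ for chain homotopy, and $[P,Y]=H^0\Hom(P,Y)$. Triangles are taken in the homotopy category of all complexes of $R$-modules.

A complex is \textbf{small} if it has size $\le\nu$, and \textbf{moderate} if it has size $<\nu^{+\omega}$. A cardinal $\mu$ is \textbf{suitable} if $\nu<\mu<\nu^{+\omega}$ and $\mu^\nu=\mu$. By $(*)_\nu$, the cardinal $2^\kappa$ is suitable whenever $\nu\le\kappa<\nu^{+\omega}$. There are at most $2^\nu$ small complexes up to isomorphism, and we tacitly use a set of representatives when counting. Thus, if $\mu$ is suitable and $|Y|\le\mu$, there are at most $\mu$ chain maps from small complexes to $Y$.

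\subsection{Exact complexes of free modules}

Let $\cA$ be the class of exact complexes of free modules, and let $\cT$ be the class of its $\fX$-totally acyclic members. Let $\cA_\nu$ and $\cT_\nu$ consist of the small members of these classes. All four classes are closed under shifts. Every $\fX$-totally acyclic complex is homotopy equivalent to a member of $\cT$: add a contractible complex of large free modules and use Eilenberg's trick.

Suppose $W\in\cA$. Fix a basis of each term, and let $B$ be the disjoint union of these bases. Call $a\subseteq B$ \textbf{good} if its span $W_a$ is an exact subcomplex. In that case $W_a$ and $W/W_a$ are in $\cA$. The union of a chain of good sets is good. Every $a\subseteq B$ is contained in a good set of size $\le|a|+|R|+\aleph_0$, obtained by closing off $\omega$ times under differentials and chosen preimages of cycles.

The next lemma is the version of Eklof's Lemma for complexes.

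\begin{lemma}\label{lem_Eklof}
Let $W$ be the union of a continuous increasing chain of subcomplexes $W_\xi$, with $W_0=0$. Suppose that each $W_{\xi+1}/W_\xi$ has free terms and that each $\Hom(W_{\xi+1}/W_\xi,Y)$ is exact. Then $\Hom(W,Y)$ is exact.

Consequently, if $[S,Y]=0$ for all $S\in\cA_\nu$, then $[W,Y]=0$ for all $W\in\cA$.
\end{lemma}
\begin{proof}
Given a cocycle $c$, we build compatible $h_\xi$ with $\partial h_\xi=c\res W_\xi$, taking unions at limits. Extend $h_\xi$ to a graded map $h$ on $W_{\xi+1}$. Then $c-\partial h$ induces a cocycle on $W_{\xi+1}/W_\xi$, and adding a primitive of that cocycle to $h$ gives $h_{\xi+1}$. For the last assertion, good sets provide such a chain in any $W\in\cA$, with quotients in $\cA_\nu$.
\end{proof}

Call a chain map $Y\to Y'$ an \textbf{equivalence} if it induces a bijection $[S,Y]\to[S,Y']$ for all $S\in\cA_\nu$. By Lemma~\ref{lem_Eklof} applied to its cone, it then does so for all $S\in\cA$.

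\begin{lemma}\label{lem_Approx}
Let $\mathcal C$ be $\cA$ or $\cT$. Let $\mu$ be suitable and $|Y|\le\mu$. Then there are $W\in\mathcal C$ of size $\le\mu$ and a chain map $W\to Y$ which induces a bijection $[S,W]\to[S,Y]$ for every small $S\in\mathcal C$.
\end{lemma}
\begin{proof}
We build a continuous chain $\la W_\xi:\xi<\nu^+\ra$ with compatible maps to $Y$. Let $W_0$ be the direct sum of the domains of all chain maps from small members of $\mathcal C$ to $Y$. Given $W_\xi$, consider all chain maps $S\to W_\xi$, with $S\in\mathcal C$ small, that become null-homotopic in $Y$. Let $W_{\xi+1}$ be the cone of the resulting map $\bigoplus S\to W_\xi$. A choice of null-homotopies extends the map to $Y$ over $W_{\xi+1}$.

The union $W$ has size $\le\mu$ and lies in $\mathcal C$; for $\mathcal C=\cT$ this uses Lemma~\ref{lem_Eklof}. The choice of $W_0$ gives surjectivity. Injectivity holds because every map from a small complex to $W$ lands in some $W_\xi$.
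\end{proof}

Suppose $W\in\cA$ and $d:W\to Z$ is a chain map, where $|W|,|Z|\le\mu$ and $\mu$ is suitable. Choose an equivalence $W'\to\Cone(d)[-1]$ with $W'\in\cA$ and $|W'|\le\mu$. We call the composite $p:W'\to W$ a \textbf{fibre} of $d$. Comparing the triangles of $p$ and $d$ gives:
\begin{itemize}
\item $dp\simeq0$;
\item if $S\in\cA$ and $s:S\to W$ satisfies $ds\simeq0$, then $s$ factors through $p$ up to homotopy;
\item there is an equivalence $\Cone(p)\to Z$.
\end{itemize}

\subsection{Local complexes}

A complex $Z$ is \textbf{local} if $[T,Z]=0$ for all $T\in\cT$. In this language, Theorem~\ref{thm_Test} says that a moderate $Y$ with $[T,Y]=0$ for all $T\in\cT_\nu$ is local.

Members of $\fX$ are local. Local complexes are closed under shifts and products, and locality is invariant under equivalences. If two terms of a triangle are local, so is the third. A chain map has a local cone exactly when it induces a bijection on $[T,-]$ for all $T\in\cT$.

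\begin{lemma}\label{lem_Tower}
Let $\cdots\to W_2\to W_1\to W_0$ be chain maps with local cones. Suppose that for each $n$ there is $m>n$ such that $[S,W_m]\to[S,W_n]$ is zero for all $S\in\cA_\nu$. Then $W_0$ is local.
\end{lemma}
\begin{proof}
Passing to a subsequence, we may assume $m=n+1$. Let $\sigma$ be the endomorphism of $\prod_nW_n$ given by the maps of the tower. For $S\in\cA_\nu$, the map $1-\sigma$ induces the identity of $\prod_n[S,W_n]$. So $1-\sigma$ is an equivalence, and it induces a bijection of $\prod_n[T,W_n]$ for each $T\in\cT$. The kernel of this bijection is $\varprojlim_n[T,W_n]$, which is isomorphic to $[T,W_0]$ because the cones are local.
\end{proof}

\subsection{Ghosts and height}

\begin{definition}
A \textbf{ghost} is a chain map $f:S\to S'$ between members of $\cA_\nu$ such that $uf\simeq0$ for every chain map $u:S'\to X[j]$ with $X\in\fX$ and $j\in\ZZ$. A complex $Y$ has \textbf{height at most $r$} if every composite
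\[
S_0\to S_1\to\dots\to S_r\to Y
\]
of $r$ ghosts followed by a chain map is null-homotopic.
\end{definition}

Height is invariant under shifts and equivalences. Members of $\fX$ have height $\le1$, and a product of complexes of height $\le r$ has height $\le r$.

If $Y'\to Y\to Y''\to Y'[1]$ is a triangle and $Y'$, $Y''$ have heights at most $r'$, $r''$, then $Y$ has height at most $r'+r''$. Indeed, composing a map into $Y$ with $r''$ ghosts gives a map that lifts to $Y'$, and $r'$ further ghosts kill the lift.

\begin{lemma}\label{lem_Telescope}
Let $f_n:S_n\to S_{n+1}$ be ghosts and $s_n:S_n\to Y$ chain maps, with $s_{n+1}f_n\simeq s_n$ for all $n<\omega$. Then $s_0$ factors, up to homotopy, through a member of $\cT_\nu$.
\end{lemma}
\begin{proof}
Let $f$ be the endomorphism of $\bigoplus_nS_n$ given by the $f_n$, and let $T=\Cone(1-f)\in\cA_\nu$. For $X\in\fX$, the map $1-f$ induces the identity of $[\bigoplus_nS_n,X[j]]$. Hence $T\in\cT_\nu$. The map $s=(s_n)_n$ satisfies $s(1-f)\simeq0$, so it factors through $T$.
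\end{proof}

\section{Patterns of coefficients}\label{sec_Patterns}

The local complexes that we construct explicitly are made of products of direct sums of members of $\fX$. The direct sums must be kept inside the products, since we do not know that direct sums of local complexes are local. The following notation does this.

A homomorphism between two products of abelian groups is \textbf{continuous} if each coordinate of its value depends on only finitely many coordinates of its argument. Equivalently, it is given by a row-finite matrix of homomorphisms between the factors.

\begin{definition}
A \textbf{pattern} is a bounded complex $F$ of abelian groups, with each term presented as a product $F^j=\prod_{t\in I_j}F_t$ of free abelian groups, and with continuous differential. Its \textbf{weight} is $\wt(F)=\aleph_0+\sum_t|F_t|$. Maps and homotopies of patterns are required to be continuous.
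\end{definition}

Patterns have shifts and cones. A product of patterns concentrated in one finite interval of degrees is a pattern. A free abelian group is regarded as a pattern with one factor, in degree $0$. For patterns $F$ and $G$, we write $F\otimes G$ for the pattern with factors $F_t\otimes_\ZZ G_{t'}$, with the usual grading and the usual signs in the differential. Thus $\otimes$ always denotes this completed tensor product when applied to patterns.

A \textbf{graded module} is a complex $X$ of $R$-modules with zero differential. It is \textbf{$\fX$-graded} if its terms lie in $\fX$. For a pattern $F$, define a complex of $R$-modules $X\la F\ra$ by
\[
X\la F\ra^n=\bigoplus_j\ \prod_{t\in I_j}F_t\otimes_\ZZ X^{n-j},
\]
with differential given by the matrices of the differential of $F$. The operations $X\la-\ra$, $F\otimes-$ and $-\otimes G$ are functorial, and they preserve homotopies, cones, and the products just mentioned. Note that $X\la\ZZ\ra=X$.

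A \textbf{point} of a pattern $G$ is a cocycle $g$ of degree $0$, or equivalently a map of patterns $\ZZ\to G$. It induces a chain map
\[
\Hom(S,X\la F\ra)\longrightarrow\Hom(S,X\la F\otimes G\ra),\qquad c\longmapsto c\otimes g .
\]
If $c$ is a cocycle and $g$ is a coboundary, then $c\otimes g$ is a coboundary.

\begin{lemma}\label{lem_PatternLocal}
If $X$ is $\fX$-graded and $F$ has at most $r$ nonzero terms, then $X\la F\ra$ is local and has height at most $r$. If $|X|,\wt(F)\le\mu$, then $|X\la F\ra|\le2^\mu$.
\end{lemma}
\begin{proof}
Filter $X\la F\ra$ by the degree in $F$. The filtration is degreewise split and has at most $r$ nonzero quotients. Each quotient has zero differential, and is a product of shifts of the modules $F_t\otimes X^n$. These modules lie in $\fX$, because $F_t$ is free and $\fX$ is closed under direct sums. The bound on the size is immediate.
\end{proof}

Let $\rho$ be a regular uncountable cardinal. Let $D$ be the free abelian group with basis $\{e_i:i<\rho\}$. For $i<\rho$, let $J(i)\subseteq D$ consist of the linear combinations of $\{e_j:j\ge i\}$ whose coefficients sum to zero. The groups $J(i)$ are free and decrease with $i$. Let $\Phi_\rho$ be the pattern
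\[
\prod_{i<\rho}J(i)\ \xrightarrow{\ \delta\ }\ \prod_{i<j<\rho}J(i),\qquad(\delta f)(i,j)=f(j)-f(i),
\]
placed in degrees $-1$ and $0$. It has weight $\rho$. Let $\varphi_\rho$ be the point of $\Phi_\rho$ given by $\varphi_\rho(i,j)=e_j-e_i$.

\begin{lemma}\label{lem_Phi}
Let $S$ be a complex, $X$ a graded module and $F$ a pattern, with $|S|+\wt(F)<\rho$. If $c$ is a cocycle in $\Hom(S,X\la F\ra)$ and $c\otimes\varphi_\rho$ is a coboundary, then $c$ is a coboundary.
\end{lemma}
\begin{proof}
Let $d$ be the degree of $c$. For a free abelian group $A$, put $N(A)=H^d\Hom(S,X\la F\otimes A\ra)$. This is an additive functor of $A$. Since $\Phi_\rho$ is the cone of $\delta$, there is an exact sequence
\[
\prod_iN(J(i))\xrightarrow{\ \delta\ }\prod_{i<j}N(J(i))\longrightarrow H^d\Hom(S,X\la F\otimes\Phi_\rho\ra).
\]
So there are $a_i\in N(J(i))$ with $a_j-a_i=[c]\otimes(e_j-e_i)$ in $N(J(i))$ whenever $i<j$. Hence the class
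\[
x=[c]\otimes e_i-a_i\in N(D)
\]
does not depend on $i$. The homomorphism $D\to\ZZ$ sending every $e_j$ to $1$ kills $J(i)$, so it takes $x$ to $[c]$. It remains to see that $x=0$.

A cocycle representing $x$ is specified by fewer than $\rho$ elements of modules $F_t\otimes D\otimes X^n$, and each of these involves only finitely many $e_j$. As $\rho$ is regular, there is $i<\rho$ such that $x$ is fixed by the coordinate projection of $D$ onto the span of $\{e_j:j<i\}$. That projection kills $e_i$ and $J(i)$, so it also kills $x$.
\end{proof}

Fix regular cardinals $\rho_0<\rho_1<\cdots$ with supremum $\nu$ and with $\rho_0>|R|+\aleph_0$. For $n<\omega$ and $k\ge1$, put
\[
\Psi_{n,k}=\Phi_{\rho_n}\otimes\dots\otimes\Phi_{\rho_{n+k-1}},\qquad
\psi_{n,k}=\varphi_{\rho_n}\otimes\dots\otimes\varphi_{\rho_{n+k-1}}.
\]
The pattern $\Psi_{n,k}$ has weight less than $\nu$ and is concentrated in degrees $[-k,0]$. Removing the factors of $\psi_{n,k}$ one at a time from the right, Lemma~\ref{lem_Phi} gives:

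\begin{corollary}\label{cor_Psi}
Suppose $|S|+\wt(F)<\rho_n$. If $c$ is a cocycle in $\Hom(S,X\la F\ra)$ and $c\otimes\psi_{n,k}$ is a coboundary, then $c$ is a coboundary.
\end{corollary}

\section{Square sequences and the assembly of cocycles}\label{sec_Square}

If $C$ is a club in a limit ordinal $\gamma$, then $\acc(C)$ denotes the set of nonzero $\beta<\gamma$ with $\sup(C\cap\beta)=\beta$. The principle $\square_\kappa$ asserts that there are clubs $C_\gamma\subseteq\gamma$ of order type $\le\kappa$, one for each limit ordinal $\gamma<\kappa^+$, such that $C_\beta=C_\gamma\cap\beta$ whenever $\beta\in\acc(C_\gamma)$. We use the following standard consequence.

\begin{fact}\label{fact_Square}
Assume $\square_\kappa$, and let $\rho\le\kappa$ be an infinite regular cardinal. Then there are a stationary set $E\subseteq\kappa^+$ of ordinals of cofinality $\rho$, and clubs $C_\gamma\subseteq\gamma$ for limit $\gamma<\kappa^+$, such that
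\[
\beta\in\acc(C_\gamma)\ \Longrightarrow\ C_\beta=C_\gamma\cap\beta\text{ and }\beta\notin E.
\]
\end{fact}
\begin{proof}
Start with a $\square_\kappa$-sequence. On some stationary set $E$ of ordinals of cofinality $\rho$, the order type of $C_\gamma$ has a constant value $\eta$. From each club of order type greater than $\eta$, delete its first $\eta+1$ elements.
\end{proof}

In the next proposition, no compatibility between the cocycles $u_\alpha$ is assumed.

\begin{proposition}\label{prop_Step}
Let $\lambda=\nu^{+k}$ with $1\le k<\omega$, and let $\rho<\nu$ be regular and uncountable. There is a pattern $\Gamma$ of weight $\lambda$, concentrated in degrees $[-1,1]$, with the following property. Suppose that:
\begin{enumerate}
\item the complex $W$ is the union of a continuous increasing chain $\la W_\alpha:\alpha<\lambda\ra$ of subcomplexes, each degreewise a direct summand of $W$;
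\item $s:S\to W_0$ is a chain map and $|S|<\lambda$;
\item $X$ is a graded module, $F$ and $G$ are patterns of weight $<\lambda$, and $g$ is a point of $G$;
\item\label{item_Visible} $d\in\ZZ$, and for each $\alpha<\lambda$, $u_\alpha$ is a cocycle of degree $d$ in $\Hom(W_\alpha,X\la F\ra)$ such that $u_\alpha s\otimes\varphi_\rho\otimes g$ is not a coboundary.
\end{enumerate}
Then there is a cocycle $v$ of degree $d+1$ in $\Hom(W,X\la F\otimes\Gamma\ra)$ such that $vs\otimes g$ is not a coboundary.
\end{proposition}

\begin{proof}
Take $E\subseteq\lambda$ and the clubs $C_\gamma$ from Fact~\ref{fact_Square}.

\smallskip
\textbf{Step 1: the pattern.} For $\alpha\in E$, fix a strictly increasing cofinal map $\ell_\alpha:\rho\to\alpha$. For $\beta<\alpha$, let $\pi_\alpha(\beta)$ be the least $i$ with $\beta\le\ell_\alpha(i)$. Then $\pi_\alpha$ is nondecreasing and $\pi_\alpha\ell_\alpha$ is the identity. With $J(i)$ as in the definition of $\Phi_\rho$, put
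\[
K_\alpha(\beta)=\begin{cases}J(\pi_\alpha(\beta))&\text{if }\beta<\alpha,\\0&\text{if }\alpha\le\beta<\lambda,\end{cases}
\qquad\qquad K(\beta)=\bigoplus_{\alpha\in E}K_\alpha(\beta).
\]
The $K(\beta)$ form a decreasing sequence of free abelian groups. For $\gamma\le\lambda$, let $\Gamma_\gamma$ be the pattern
\[
\prod_{\beta_0<\gamma}K(\beta_0)\xrightarrow{\ \delta\ }\prod_{\beta_0<\beta_1<\gamma}K(\beta_0)\xrightarrow{\ \delta\ }\prod_{\beta_0<\beta_1<\beta_2<\gamma}K(\beta_0)
\]
in degrees $-1,0,1$, where
\[
(\delta f)(\beta_0,\beta_1)=f(\beta_1)-f(\beta_0),\qquad
(\delta f)(\beta_0,\beta_1,\beta_2)=f(\beta_1,\beta_2)-f(\beta_0,\beta_2)+f(\beta_0,\beta_1).
\]
Let $\Gamma=\Gamma_\lambda$. It does not depend on the data in (1)--(4).

Put $W_\lambda=W$ and $H_\gamma=\Hom(W_\gamma,X\la F\otimes\Gamma_\gamma\ra)$. For $\beta<\gamma$, restricting both to $W_\beta$ and to tuples below $\beta$ gives a surjective chain map $H_\gamma\to H_\beta$, written $x\mapsto x\res\beta$. For limit $\gamma$ we have $H_\gamma=\varprojlim_{\beta<\gamma}H_\beta$.

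For $A\subseteq E$, the projections of the $K(\beta)$ onto $\bigoplus_{\alpha\in A}K_\alpha(\beta)$ induce a chain endomorphism $\pr_A$ of each $H_\gamma$, commuting with restrictions. We say that $x$ is \emph{supported in $A$} if $\pr_Ax=x$.

For $\alpha\in E$, define a point $\chi_\alpha$ of $\Gamma_\alpha$ by
\[
\chi_\alpha(\beta_0,\beta_1)=e_{\pi_\alpha(\beta_1)}-e_{\pi_\alpha(\beta_0)}\in K_\alpha(\beta_0).
\]
For $\beta<\alpha$, its restriction to $\Gamma_\beta$ is the coboundary of $\beta_0\mapsto e_{\pi_\alpha(\beta_0)}-e_{\pi_\alpha(\beta)}\in K_\alpha(\beta_0)$. Therefore
\[
z_\alpha:=u_\alpha\otimes\chi_\alpha\in H_\alpha
\]
is a cocycle of degree $d$, it is supported in $\{\alpha\}$, and $z_\alpha\res\beta$ is a coboundary for every $\beta<\alpha$.

\smallskip
\textbf{Step 2: the cocycle.} By recursion on $\gamma<\lambda$, we choose $t_\gamma\in H_\gamma$ of degree $d$ such that:
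\begin{enumerate}[label=(\alph*)]
\item\label{item_a} $t_\gamma\res\beta-t_\beta$ is a coboundary for all $\beta<\gamma$, and is zero if $\gamma=\beta+1$;
\item\label{item_b} if $\gamma$ is a limit ordinal not in $E$ and $\beta\in\acc(C_\gamma)$, then $t_\gamma\res\beta=t_\beta$;
\item\label{item_c} $t_\gamma$ is supported in $E\cap(\gamma+1)$, and $\pr_{\{\gamma\}}t_\gamma=z_\gamma$ if $\gamma\in E$.
\end{enumerate}
Let $t_0=0$. To get $t_{\beta+1}$, lift $t_\beta$ to $H_{\beta+1}$ and apply $\pr_{E\cap(\beta+1)}$.

Let $\gamma$ be a limit ordinal. We first find $x\in H_\gamma$, supported in $E\cap\gamma$, such that $x\res\beta-t_\beta$ is a coboundary for all $\beta<\gamma$ and is zero for $\beta\in\acc(C_\gamma)$. Note that if $\beta<\beta'$ are both in $\acc(C_\gamma)$, then $\beta'\notin E$ and $\beta\in\acc(C_{\beta'})$, so $t_{\beta'}\res\beta=t_\beta$ by \ref{item_b}.

If $\acc(C_\gamma)$ is unbounded in $\gamma$, the $t_\beta$ with $\beta\in\acc(C_\gamma)$ determine the required $x$.

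Otherwise $\gamma$ has cofinality $\omega$. Let $\gamma_0$ be the largest element of $\acc(C_\gamma)\cup\{0\}$, and extend it to a sequence $\gamma_0<\gamma_1<\cdots$ cofinal in $\gamma$. We construct compatible $x_n\in H_{\gamma_n}$, supported in $E\cap\gamma$, such that $x_n-t_{\gamma_n}$ is a coboundary. Let $x_0=t_{\gamma_0}$. Given $x_n$, condition \ref{item_a} lets us write $t_{\gamma_{n+1}}\res\gamma_n-x_n=\partial h$. Lift $h$ to $\tilde h\in H_{\gamma_{n+1}}$ and put
\[
x_{n+1}=t_{\gamma_{n+1}}-\partial\pr_{E\cap\gamma}\tilde h .
\]
Since $\partial h$ is supported in $E\cap\gamma$, we have $x_{n+1}\res\gamma_n=x_n$. The $x_n$ determine the required $x$.

In either case, put $t_\gamma=x$ if $\gamma\notin E$, and $t_\gamma=x+z_\gamma$ if $\gamma\in E$. Conditions \ref{item_b} and \ref{item_c} are clear. Condition \ref{item_a} holds because each $z_\gamma\res\beta$ with $\beta<\gamma$ is a coboundary.

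By \ref{item_a}, the cocycles $\partial t_\gamma$ are compatible under restriction. Let $v\in H_\lambda$ be the cocycle with $v\res\gamma=\partial t_\gamma$ for all $\gamma<\lambda$.

\smallskip
\textbf{Step 3: nontriviality.} Put $\bar H_\gamma=\Hom(S,X\la F\otimes\Gamma_\gamma\otimes G\ra)$, with restrictions and supports defined as before. For $x\in H_\gamma$, write $\bar x=xs\otimes g\in\bar H_\gamma$. Suppose toward a contradiction that $\bar v=\partial y$.

For $\beta<\lambda$, the cochain $y\res\beta$ is specified by fewer than $\lambda$ elements of modules $F_t\otimes K(\beta_0)\otimes G_{t'}\otimes X^n$. Each $K(\beta_0)$ is a direct sum over $E$, so $y\res\beta$ is supported in a bounded subset of $E$. Since $E$ is stationary, there is $\alpha\in E$ such that $y\res\beta$ is supported in $E\cap\alpha$ for every $\beta<\alpha$. Then
\begin{equation}\label{eq_NoAlpha}
\pr_{\{\alpha\}}(y\res\alpha)=0 .
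\end{equation}

For a cochain $f$ in $\Gamma_{\alpha+1}$, write $f_\alpha$ for its component in the summands $K_\alpha$. Recall that $K_\alpha(\ell_\alpha(i))=J(i)$. Define a map of patterns $\tau:\Gamma_{\alpha+1}\to\Phi_\rho$ by
\[
(\tau f)(i)=f_\alpha(\ell_\alpha(i)),\qquad(\tau f)(i,j)=f_\alpha(\ell_\alpha(i),\ell_\alpha(j))
\]
in degrees $-1$ and $0$, and by zero in degree $1$. This map is null-homotopic. Indeed, define $h$ in degrees $0$ and $1$ by
\[
(hf)(i)=-f_\alpha(\ell_\alpha(i),\alpha),\qquad(hf)(i,j)=f_\alpha(\ell_\alpha(i),\ell_\alpha(j),\alpha).
\]
Then $\delta h+h\delta=\tau$; in degree $-1$ this uses $f_\alpha(\alpha)\in K_\alpha(\alpha)=0$.

So the induced map $\tau_*:\bar H_{\alpha+1}\to\Hom(S,X\la F\otimes\Phi_\rho\otimes G\ra)$ takes cocycles to coboundaries. Apply it to the cocycle $\bar t_{\alpha+1}-y\res(\alpha+1)$. The map $\tau$ depends only on the $\alpha$-component of the restriction to $\alpha$, and it takes any extension of $\chi_\alpha$ to $\varphi_\rho$. By \eqref{eq_NoAlpha}, \ref{item_a} and \ref{item_c},
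\[
\tau_*\big(\bar t_{\alpha+1}-y\res(\alpha+1)\big)=u_\alpha s\otimes\varphi_\rho\otimes g .
\]
Thus the right side is a coboundary, contradicting \eqref{item_Visible}.
\end{proof}

We now pass through finitely many successor cardinals, spending one factor $\varphi_\rho$ on each.

\begin{corollary}\label{cor_Iterate}
Let $k\ge0$, and let $\sigma_1,\dots,\sigma_k<\nu$ be regular and uncountable. There is a pattern $\Delta$ of weight $\le\nu^{+k}$, concentrated in degrees $[-k,k]$, with the following property.

Let $W\in\cA$ have size $\le\nu^{+k}$, and let $s:S\to W$ be a chain map with $S$ small. Let $X$ be a graded module, $F$ and $G$ patterns of weight $\le\nu$, and $g$ a point of $G$. Suppose that for every good set $a$ of size $\le\nu$ with $s(S)\subseteq W_a$, there is a chain map $u_a:W_a\to X\la F\ra$ such that
\[
u_as\otimes\varphi_{\sigma_1}\otimes\dots\otimes\varphi_{\sigma_k}\otimes g
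\]
is not a coboundary. Then there is a cocycle $v$ of degree $k$ in $\Hom(W,X\la F\otimes\Delta\ra)$ such that $vs\otimes g$ is not a coboundary.
\end{corollary}
\begin{proof}
For $k=0$, take $\Delta=\ZZ$ and let $a$ be the whole basis.

Let $k\ge1$. Let $\Delta'$ be the pattern for $\sigma_1,\dots,\sigma_{k-1}$, and let $\Gamma$ be given by Proposition~\ref{prop_Step} for $\lambda=\nu^{+k}$ and $\rho=\sigma_k$. Put $\Delta=\Delta'\otimes\Gamma$. Write $W$ as the union of a continuous increasing chain $\la W_\alpha:\alpha<\lambda\ra$ of spans of good sets of size $<\lambda$, with $s(S)\subseteq W_0$. (The chain need not be strictly increasing.) Apply the induction hypothesis to each $W_\alpha$, with the point $\varphi_{\sigma_k}\otimes g$ in place of $g$. This gives cocycles $u_\alpha$ of degree $k-1$ in $\Hom(W_\alpha,X\la F\otimes\Delta'\ra)$ such that $u_\alpha s\otimes\varphi_{\sigma_k}\otimes g$ is not a coboundary. Since $\wt(F\otimes\Delta')<\lambda$, Proposition~\ref{prop_Step} produces $v$.
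\end{proof}

\section{Factoring through ghosts}\label{sec_Ghosts}

\begin{definition}
Let $W\in\cA$. A \textbf{detector} for $W$ is a chain map $d:W\to Z$, with $Z$ local, such that the following holds. Whenever $S\in\cA_\nu$ and $s:S\to W$ satisfies $ds\simeq0$, there are a ghost $f:S\to S'$ and a chain map $s':S'\to W$ with $s\simeq s'f$.
\end{definition}

We show that every moderate member of $\cA$ has a detector. Section~\ref{sec_Square} gives a first approximation, in which $f$ kills cohomology classes only after they are multiplied by the points $\psi_{n,k}$.

\begin{lemma}\label{lem_OneRound}
Let $\mu=\nu^{+k}$ be suitable, and let $W\in\cA$ have size $\le\mu$. Let $F_m$ $(m<\omega)$ be patterns of weight $\le\nu$, all concentrated in one finite interval of degrees. Then there is a chain map $d:W\to Z$, with $Z$ local, moderate and of finite height, that has the following property.

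If $S\in\cA_\nu$ and $s:S\to W$ satisfies $ds\simeq0$, then $s$ factors as $S\xrightarrow{f}S'\to W$, where $S'\in\cA_\nu$ and
\begin{equation}\label{eq_WeakGhost}
uf\otimes\psi_{n,k}\simeq0
\end{equation}
for all $m,n<\omega$, all $\fX$-graded $X$, and all chain maps $u:S'\to X\la F_m\ra$.
\end{lemma}
\begin{proof}
Consider triples $(s,m,n)$, where $s:S\to W$ is a chain map with $S\in\cA_\nu$, and $m,n<\omega$. Call such a triple \emph{persistent} if, for every good $a$ of size $\le\nu$ with $s(S)\subseteq W_a$, there are an $\fX$-graded $X_a$ and a chain map $u_a:W_a\to X_a\la F_m\ra$ with $u_as\otimes\psi_{n,k}\not\simeq0$.

Fix a persistent triple. Each $u_a$ involves at most $\nu$ elements of $X_a$. By the hypothesis on $\fX$, it takes values in the subcomplex $X'_a\la F_m\ra$ for some $\fX$-graded $X_a'\subseteq X_a$ of size $\le\nu$. A null-homotopy with coefficients in $X_a'$ would give one with coefficients in $X_a$, so we may assume that $|X_a|\le\nu$.

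There are at most $\mu$ sets $a$. Hence $X=\bigoplus_aX_a$ is $\fX$-graded of size $\le\mu$. Since each $X_a$ is a direct summand of $X$, we may regard every $u_a$ as a map into $X\la F_m\ra$, and still $u_as\otimes\psi_{n,k}\not\simeq0$. Apply Corollary~\ref{cor_Iterate} with $\sigma_i=\rho_{n+i-1}$, $G=\ZZ$ and $g=1$. We obtain a chain map
\[
v:W\to X\la F_m\otimes\Delta\ra[k]\qquad\text{with}\qquad vs\not\simeq0 .
\]
By Lemma~\ref{lem_PatternLocal}, its target is local and has size $\le2^\mu$. The height of the target has a finite bound that does not depend on the triple.

Let $d:W\to Z$ be the product of these maps $v$ over all persistent triples. There are at most $\mu$ triples, so $Z$ is local, of finite height, and of size $\le2^\mu$.

Suppose $ds\simeq0$. Then no triple $(s,m,n)$ is persistent. For each $m$ and $n$, choose a good set $a_{m,n}$ witnessing this, and let $a$ be a good set of size $\le\nu$ containing all the $a_{m,n}$. Let $S'=W_a$, and let $f$ be $s$ regarded as a map into $S'$. Restricting $u$ to $W_{a_{m,n}}$ proves \eqref{eq_WeakGhost}.
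\end{proof}

If $|S|<\nu$, Corollary~\ref{cor_Psi} would let us cancel $\psi_{n,k}$ from \eqref{eq_WeakGhost} when $F_m=\ZZ$, and $f$ would be a ghost. When $|S|=\nu$, we learn only that $uf$ is null-homotopic on each member of a countable chain exhausting $S$. These null-homotopies may fail to fit together. A second application of Lemma~\ref{lem_OneRound}, with well-chosen patterns, removes this obstruction.

\begin{proposition}\label{prop_Detector}
Every moderate $W\in\cA$ has a detector $W\to Z$ with $Z$ moderate and of finite height.
\end{proposition}
\begin{proof}
Choose a suitable $\nu^{+k}\ge|W|$. Apply Lemma~\ref{lem_OneRound} to $W$, with all patterns equal to $\ZZ$, to get $d_1:W\to Z_1$. Let $p:W'\to W$ be a moderate fibre of $d_1$.

The points $\psi_{n,k}$ define patterns
\[
F_m=\Cone\Big(\ZZ\to\prod_{n\le m}\Psi_{n,k}\Big)[-1]\quad(m<\omega),\qquad
F_\omega=\Cone\Big(\ZZ\to\prod_{n<\omega}\Psi_{n,k}\Big)[-1].
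\]
They are concentrated in degrees $[-k,1]$, and $\wt(F_m)<\nu$ for $m<\omega$. There are projections $F_\omega\to F_{m+1}\to F_m$, which commute with the canonical maps $\varepsilon$ from these patterns to $\ZZ$. By the definition of $F_m$,
\begin{equation}\label{eq_EpsNull}
\text{the composite }F_m\xrightarrow{\ \varepsilon\ }\ZZ\xrightarrow{\ \psi_{m,k}\ }\Psi_{m,k}\text{ is null-homotopic.}
\end{equation}

Choose a suitable $\nu^{+k'}\ge|W'|$. Apply Lemma~\ref{lem_OneRound} to $W'$ and $\la F_m:m<\omega\ra$ to get $d_2:W'\to Z_2$. Let $q:W''\to W'$ be a moderate fibre of $d_2$. Put $Z=\Cone(pq)$, and let $d:W\to Z$ be the canonical map. There is a triangle
\[
\Cone(q)\to Z\to\Cone(p)\to\Cone(q)[1],
\]
and there are equivalences $\Cone(q)\to Z_2$ and $\Cone(p)\to Z_1$. So $Z$ is local, moderate and of finite height.

Suppose $S\in\cA_\nu$ and $s:S\to W$ satisfies $ds\simeq0$. Then $s\simeq pq\tilde s$ for some $\tilde s:S\to W''$. Since $d_2q\tilde s\simeq0$, we can write $q\tilde s=s'f$, where $f:S\to S'$ is as in Lemma~\ref{lem_OneRound} for $d_2$. Since $d_1ps'\simeq0$, we can write $ps'=s''f'$, where $f':S'\to S''$ is as in Lemma~\ref{lem_OneRound} for $d_1$. Thus $s\simeq s''f'f$, and it suffices to prove that $f'f$ is a ghost.

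Let $X$ be $\fX$-graded, and let $u:S''\to X$ be a chain map. By the choice of $f'$, we have $uf'\otimes\psi_{n,k}\simeq0$ for all $n$. So the composite of $uf'$ with $X\to\prod_nX\la\Psi_{n,k}\ra$ is null-homotopic. A null-homotopy gives a chain map
\[
\tilde u:S'\to X\la F_\omega\ra\qquad\text{with}\qquad\varepsilon\tilde u=uf'.
\]
Let $c_m:S\to X\la F_m\ra$ be the projection of $\tilde uf$. Then $\varepsilon c_m=uf'f$. By the choice of $f$, we have $c_m\otimes\psi_{n,k'}\simeq0$ for all $m$ and $n$.

Since $|S|\le\nu$ and $|R|+\aleph_0<\rho_0$, we can write $S$ as the union of subcomplexes $S_0\subseteq S_1\subseteq\cdots$, each spanned by part of a fixed basis, with $|S_m|<\rho_m$. Apply Corollary~\ref{cor_Psi} to $c_m\res S_m$, taking $n$ so large that $|S_m|+\wt(F_m)<\rho_n$. We get
\[
b_m\in\Hom(S_m,X\la F_m\ra)\qquad\text{with}\qquad\partial b_m=c_m\res S_m .
\]
Put $h_m=\varepsilon b_m$, so that $\partial h_m=uf'f\res S_m$.

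Let $b'_m$ be the projection of $b_{m+1}\res S_m$ to $\Hom(S_m,X\la F_m\ra)$. Then $b_m'-b_m$ is a cocycle, and
\[
h_{m+1}\res S_m-h_m=\varepsilon(b_m'-b_m).
\]
By \eqref{eq_EpsNull}, the cocycle $(h_{m+1}\res S_m-h_m)\otimes\psi_{m,k}$ is a coboundary. Since $|S_m|<\rho_m$, Corollary~\ref{cor_Psi} with $F=\ZZ$ shows that $h_{m+1}\res S_m-h_m$ is itself a coboundary in $\Hom(S_m,X)$.

We can now make the $h_m$ compatible by changing them by coboundaries. Let $h'_0=h_0$. Given $h'_m$, write $h_{m+1}\res S_m-h'_m=\partial w$, extend $w$ to a graded map $\tilde w$ on $S_{m+1}$, and put $h'_{m+1}=h_{m+1}-\partial\tilde w$. The union of the $h'_m$ is a null-homotopy of $uf'f$.
\end{proof}

\section{Proof of Theorem \ref{thm_Test} (small tests suffice)}\label{sec_ProofTest}

We would like to use detectors to produce an infinite sequence of ghosts, and then apply Lemma~\ref{lem_Telescope}. The difficulty is that the detector constructed above is larger than its domain, so repeated use would take us out of the moderate complexes. We first show that detectors can be shrunk.

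\subsection{Complexes of finite height}

\begin{proposition}\label{prop_FiniteHeight}
Every moderate complex of finite height is local.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem_Approx}, it suffices to treat a moderate $W_0\in\cA$ of finite height. Given $W_n$, take a detector as in Proposition~\ref{prop_Detector}, and let $p_n:W_{n+1}\to W_n$ be a moderate fibre of it. Inductively, every $W_n$ has finite height, and every $p_n$ has a local cone.

For any $S\in\cA_\nu$ and $s:S\to W_{n+1}$, the map $p_ns$ is killed by the detector for $W_n$. So it is homotopic to a ghost followed by a chain map to $W_n$. By induction on $r$, the image in $[S,W_n]$ of any element of $[S,W_{n+r}]$ is a composite of $r$ ghosts followed by a chain map. That image is zero once $r$ is at least the height of $W_n$. Lemma~\ref{lem_Tower} now shows that $W_0$ is local.
\end{proof}

\begin{corollary}\label{cor_SmallDetector}
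If $\mu$ is suitable and $W\in\cA$ has size $\le\mu$, then $W$ has a detector $W\to Z'$ with $|Z'|\le\mu$.
\end{corollary}
\begin{proof}
Let $d:W\to Z$ be as in Proposition~\ref{prop_Detector}. Build a continuous chain $\la Z_\xi:\xi<\nu^+\ra$ of subcomplexes of $Z$ of size $\le\mu$, starting from $d(W)$. For each chain map from a member of $\cA_\nu$ to $Z_\xi$ that is null-homotopic in $Z$, put the image of one null-homotopy into $Z_{\xi+1}$. This is possible because $\mu^\nu=\mu$.

Let $Z'$ be the union of the chain. Then $[S,Z']\to[S,Z]$ is injective for all $S\in\cA_\nu$. So $Z'$ has finite height, and it is local by Proposition~\ref{prop_FiniteHeight}. Any map killed by $W\to Z'$ is killed by $d$. Hence $W\to Z'$ is a detector.
\end{proof}

\subsection{The general case}

\begin{proposition}\label{prop_Embed}
Let $W\in\cA$ be moderate, and suppose $[T,W]=0$ for all $T\in\cT_\nu$. Then there is a chain map $e:W\to Z$, with $Z$ local and moderate, such that $[S,W]\to[S,Z]$ is injective for all $S\in\cA_\nu$.
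\end{proposition}
\begin{proof}
Choose a suitable $\kappa\ge|W|$, and put $\mu=2^\kappa$. Call a chain map $s:S\to W$, with $S\in\cA_\nu$, \emph{negligible} if its composite with every chain map from $W$ to a local complex of size $\le\mu$ is null-homotopic.

For each $s$ that is not negligible, choose a map witnessing this. Let $e:W\to Z$ be the product of the chosen maps. There are at most $\kappa$ of them, so $Z$ is local of size $\le\mu^\kappa=\mu$. Thus $s$ is negligible if and only if $es\simeq0$. We must show that negligible maps are null-homotopic.

Let $p:W'\to W$ be a fibre of $e$ of size $\le\mu$. By Corollary~\ref{cor_SmallDetector}, there is a detector $d:W'\to Z'$ with $|Z'|\le\mu$. Let $q:W''\to W'$ be a fibre of $d$ of size $\le\mu$. Then $\Cone(pq)$ is local and has size $\le\mu$.

Let $s$ be negligible. It is killed by $W\to\Cone(pq)$, so $s\simeq pq\tilde s$ for some $\tilde s$. Since $dq\tilde s\simeq0$, there are a ghost $f:S\to S'$ and a map $s':S'\to W'$ with $q\tilde s\simeq s'f$. Then $s\simeq(ps')f$, and $ps'$ is negligible because $ep\simeq0$.

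So every negligible map is homotopic to a ghost followed by a negligible map. Repeating this $\omega$ times and applying Lemma~\ref{lem_Telescope}, we see that $s$ factors through some $T\in\cT_\nu$. As $[T,W]=0$, we conclude that $s\simeq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_Test}]
By Lemma~\ref{lem_Approx}, there is an equivalence $W_0\to Y$ with $W_0\in\cA$ moderate. Then $[T,W_0]=0$ for all $T\in\cT_\nu$.

Suppose that $W_n\in\cA$ is moderate and that $[T,W_n]=0$ for all $T\in\cT_\nu$. Let $e_n$ be given by Proposition~\ref{prop_Embed}, and let $p_n:W_{n+1}\to W_n$ be a moderate fibre of $e_n$. The cone of $p_n$ is local, so $[T,W_{n+1}]=0$ for all $T\in\cT_\nu$, and the recursion continues.

For $S\in\cA_\nu$, the map $e_n$ is injective on $[S,W_n]$ and $e_np_n\simeq0$. Hence $[S,W_{n+1}]\to[S,W_n]$ is zero. By Lemma~\ref{lem_Tower}, $W_0$ is local, and therefore so is $Y$.
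\end{proof}

\section{Proof of Theorem \ref{thm_Main}}\label{sec_ProofMain}

Let $R$ and $\fX$ be as in Theorem~\ref{thm_Main}, and let $\theta$ witness that $\fX$ is a L\"owenheim--Skolem class. Theorem~\ref{thm_Test} applies to every uncountable $\nu>|R|+\theta$ of cofinality $\omega$ that satisfies $(*)_\nu$. By assumption there are arbitrarily large such $\nu$. In each part we choose $\nu$ after the object to be approximated.

\subsection{The right adjoint}

Let $P$ be a complex of projective modules, and choose $\nu>|P|$ as above. Lemma~\ref{lem_Approx} gives a moderate $T\in\cT$ and a map $w:T\to P$ that induces a bijection on $[S,-]$ for all $S\in\cT_\nu$. Then $\Cone(w)$ is moderate, and $[S,\Cone(w)]=0$ for all $S\in\cT_\nu$. By Theorem~\ref{thm_Test}, $\Cone(w)$ is local. Hence $[T',T]\to[T',P]$ is bijective for every $\fX$-totally acyclic $T'$. This proves part \ref{item_Adjoint}.

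\subsection{Special precovers and the model structure}

Assume now that $\fX$ contains the projective modules, and write $\mathcal G=\XGP$. We use two theorems of ZFC.

\begin{fact}[Cort\'es-Izurdiaga--\v{S}aroch {\cite[Section 3]{CIS}}]\label{fact_CIS}
The pair $(\mathcal G,\mathcal G^\perp)$ is a hereditary cotorsion pair. The class $\mathcal G^\perp$ contains the projective modules and is closed under kernels of epimorphisms.
\end{fact}

In particular, $\mathcal G$ is closed under direct sums and transfinite extensions, by Eklof's Lemma \cite[Lemma 6.2]{GT}.

\begin{fact}[Eklof--Trlifaj~\cite{ET}]\label{fact_ET}
Let $B$ be a module, let $\kappa\ge|R|+|B|$ be infinite, and let $\mu$ be an infinite cardinal with $\mu^\kappa=\mu$. Every module $K$ of size $\le\mu$ embeds in a module $Y$ of size $\le\mu$ such that $\Ext^1_R(B,Y)=0$ and $Y/K$ is a transfinite extension of copies of $B$.
\end{fact}

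Let $N$ be a module, and choose $\nu>|N|$ as above. Take an exact sequence $0\to K\to L\to N\to0$ with $L$ free of size $\le\nu$. Let $B$ be the direct sum of representatives of the members of $\mathcal G$ of size $\le\nu$. Apply Fact~\ref{fact_ET} with $\kappa=2^\nu$ and $\mu=2^\kappa<\nu^{+\omega}$ to get $Y\supseteq K$. The pushout $G$ of $K\to L$ and $K\to Y$ fits into exact sequences
\[
0\to Y\to G\to N\to0\qquad\text{and}\qquad0\to L\to G\to Y/K\to0 .
\]
The second sequence shows that $G\in\mathcal G$.

For any exact complex $P$ of projective modules, we have
\[
[P,Y]\cong\Ext^1_R\big(\ker(P^2\to P^3),Y\big).
\]
By the choice of $B$, this group vanishes when $P$ is $\fX$-totally acyclic of size $\le\nu$. Since $|Y|<\nu^{+\omega}$, Theorem~\ref{thm_Test} shows that it vanishes for all $\fX$-totally acyclic $P$. That is, $Y\in\mathcal G^\perp$. So $G\to N$ is a special $\mathcal G$-precover. This proves part \ref{item_Complete}, and with it Theorem~\ref{thm_L}.

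For part \ref{item_Model}, Fact~\ref{fact_CIS} shows that $\mathcal G^\perp$ is closed under direct summands and has the two-out-of-three property for short exact sequences. Suppose $M\in\mathcal G\cap\mathcal G^\perp$. There is an exact sequence $0\to M\to Q\to M'\to0$ with $Q$ projective and $M'\in\mathcal G$, and this sequence splits. Thus $\mathcal G\cap\mathcal G^\perp$ is the class of projective modules. So $(\mathcal G,\mathcal G^\perp)$ and $(\mathcal G\cap\mathcal G^\perp,R\text{-Mod})$ are both complete cotorsion pairs, and Hovey's correspondence \cite[Theorem 2.2]{Hovey} gives the model structure. \qed

\subsection{On the set-theoretic assumption of Theorem \ref{thm_Main}}

A set-sized forcing preserves GCH and $\square_\kappa$ at all sufficiently large cardinals. Hence the conclusions of Theorem~\ref{thm_Main} hold in every set-generic extension of $L$. For example, they are compatible with Martin's Axiom together with the failure of the Continuum Hypothesis.

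The proof also shows that, under GCH, it is the failure of precovering that requires large cardinals.

\begin{corollary}
Assume GCH, and suppose that some module over some ring has no special $\GP$-precover, or no special $\DP$-precover. Then $\square_\kappa$ fails for a proper class of cardinals $\kappa$. In particular, $L$ has a proper class of Mahlo cardinals.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm_Main}, $(*)_\nu$ fails for all large enough $\nu$ of cofinality $\omega$. Under GCH, this means that $\square_{\nu^{+k}}$ fails for some $k$. By a theorem of Jensen~\cite{Jensen}, if $\square_\kappa$ fails then $\kappa^+$ is Mahlo in $L$.
\end{proof}

\section{Open questions}\label{sec_Questions}

\begin{question}
Do the conclusions of Theorem~\ref{thm_Main} follow from ``$\square_\kappa$ holds for all uncountable $\kappa$", with no assumption on cardinal arithmetic?
\end{question}

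\begin{question}
Do they follow from GCH together with $\square_\kappa$ for singular $\kappa$ only? If so, then under GCH a module without a Gorenstein projective precover would imply that $0^\sharp$ exists.
\end{question}

\begin{thebibliography}{99}

\bibitem{BLH} J.~Bergfalk and C.~Lambie-Hanson, \emph{The cohomology of the ordinals I: basic theory and consistency results}, arXiv:1902.02736.

\bibitem{CLH} M.~Casarosa and C.~Lambie-Hanson, \emph{Simultaneously nonvanishing higher derived limits}, arXiv:2411.15856.

\bibitem{Chr} J.~D.~Christensen, \emph{Ideals in triangulated categories: phantoms, ghosts and skeleta}, Adv. Math. \textbf{136} (1998), 284--339.

\bibitem{CIS} M.~Cort\'es-Izurdiaga and J.~\v{S}aroch, \emph{The cotorsion pair generated by the Gorenstein projective modules and $\lambda$-pure-injective modules}, arXiv:2104.08602.

\bibitem{Cox} S.~Cox, \emph{Maximum deconstructibility in module categories}, arXiv:2012.11084.

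\bibitem{Cox2} S.~Cox, \emph{Vop\v{e}nka's Principle, Maximum Deconstructibility, and singly-generated torsion classes}, arXiv:2412.19380.

\bibitem{CPT} S.~Cox, A.~Poveda and J.~Trlifaj, \emph{Approximation properties of torsion classes}, arXiv:2406.02829.

\bibitem{EF} P.~C.~Eklof and L.~Fuchs, \emph{Baer modules over valuation domains}, Ann. Mat. Pura Appl. \textbf{150} (1988), 363--373.

\bibitem{ETcovers} P.~C.~Eklof and J.~Trlifaj, \emph{Covers induced by Ext}, J. Algebra \textbf{231} (2000), 640--651.

\bibitem{ET} P.~C.~Eklof and J.~Trlifaj, \emph{How to make Ext vanish}, Bull. London Math. Soc. \textbf{33} (2001), 41--51.

\bibitem{GT} R.~G\"obel and J.~Trlifaj, \emph{Approximations and Endomorphism Algebras of Modules}, 2nd ed., De Gruyter, Berlin, 2012.

\bibitem{Holm} H.~Holm, \emph{Gorenstein homological dimensions}, J. Pure Appl. Algebra \textbf{189} (2004), 167--193.

\bibitem{Hovey} M.~Hovey, \emph{Cotorsion pairs, model category structures, and representation theory}, Math. Z. \textbf{241} (2002), 553--592.

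\bibitem{HLZ} Y.~Hua, S.-J.~Li and C.~Zhang, \emph{$\mathcal{PGF}=\mathcal{GP}$ for algebras finite over commutative Noetherian rings}, arXiv:2611.28900.

\bibitem{Jensen} R.~B.~Jensen, \emph{The fine structure of the constructible hierarchy}, Ann. Math. Logic \textbf{4} (1972), 229--308.

\bibitem{Jor} P.~J\o rgensen, \emph{Existence of Gorenstein projective resolutions and Tate cohomology}, J. Eur. Math. Soc. \textbf{9} (2007), 59--76.

\bibitem{Mitchell} B.~Mitchell, \emph{The cohomological dimension of a directed set}, Canad. J. Math. \textbf{25} (1973), 233--238.

\bibitem{MS} D.~Murfet and Sh.~Salarian, \emph{Totally acyclic complexes over noetherian schemes}, Adv. Math. \textbf{226} (2011), 1096--1133.

\bibitem{SS} J.~\v{S}aroch and J.~\v{S}\v{t}ov\'{\i}\v{c}ek, \emph{Singular compactness and definability for $\Sigma$-cotorsion and Gorenstein modules}, Selecta Math. (N.S.) \textbf{26} (2020), Paper No.~23.

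\bibitem{ST} J.~\v{S}aroch and J.~Trlifaj, \emph{Completeness of cotorsion pairs}, Forum Math. \textbf{19} (2007), 749--760.

\bibitem{Zhang} C.~Zhang, \emph{Commutative coherent rings with $\mathcal{GP}\not\subseteq\mathcal{GF}$}, arXiv:2608.17748.

\bibitem{ZD} X.~Zhang and G.~Dai, \emph{Ext-orthogonality and Gorenstein modules}, arXiv:2612.42569.

\end{thebibliography}
\end{document}
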